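\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[A short proof of the APPT threshold]{A short proof of the APPT threshold\\ for random induced states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collins, Nechita and Ye showed that a random state on $\C^{d_1}\otimes\C^{d_2}$, induced by an environment of dimension $s$, becomes absolutely PPT (APPT) when $s$ is of order $\min(d_1,d_2)^2d_1d_2$. We give a short proof of this theorem, with all its constants, and of the accompanying theorem on centered Wishart matrices.

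The proof uses neither Hildebrand's characterization of APPT states nor any limit theorem for the spectrum of a random matrix. We replace the Gaussian matrix by a deterministic bidiagonal one and evaluate it on truncated plane waves. One estimate then covers all regimes of $d_1$, $d_2$ and $s$.
\end{abstract}
\maketitle

\section{Introduction}

A random induced state on $\C^d$ is the partial trace of a uniformly distributed pure state on $\C^d\otimes\C^s$. It approaches the maximally mixed state as the environment grows, and its entanglement properties change abruptly along the way. Such thresholds were found by Aubrun \cite{A} for positivity of the partial transpose (PPT), and by Aubrun, Szarek and Ye \cite{ASY} for separability.

A state on $\C^d=\C^{d_1}\otimes\C^{d_2}$ is \emph{absolutely PPT} (APPT) if all its unitary conjugates are PPT. The threshold for this property is due to Collins, Nechita and Ye \cite{CNY}. Our purpose is to give simpler proofs of their two main theorems. The first concerns Wishart matrices; its notation is recalled in Section \ref{sec:prelim}.

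\vskip 2mm
\noindent{\bf Theorem A.} {\em Let $W$ be a Wishart matrix of parameters $(d,s)$ and put $Z_d=(W-s)/\sqrt{ds}$. For every $k\geq1$,
\begin{equation}\label{eq:moments}
\E\frac1d\tr Z_d^k=\sum_{\alpha\in\mathcal S_k^o}d^{-2g(\alpha)}\Big(\frac ds\Big)^{|\alpha|-k/2},
\end{equation}
where $\mathcal S_k^o$ consists of the permutations without fixed points. If $d\to\infty$ and $s/d\to\infty$, the largest and smallest eigenvalues of $Z_d$ tend almost surely to $2$ and $-2$.}
\vskip 2mm

The constants in the second theorem come from plane geometry. For $0<\tau\leq2$, use a vertical line to cut from the right of the unit disc a cap containing the fraction $\tau/2$ of its area. Let $\kappa(\tau)$ be the abscissa of the centroid of this cap, and let $\kappa(0)=1$. The function $\kappa$ is continuous and decreasing on $[0,2]$, and $\kappa(1)=4/(3\pi)$. Twice the abscissa of a uniform point of the disc has density $w(x)=\sqrt{4-x^2}/(2\pi)$. Hence
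$$C_\tau:=\kappa(\tau)^2=\Big(\frac1\tau\int_a^2xw(x)\,dx\Big)^2,\qquad\text{where }\int_a^2w(x)\,dx=\frac\tau2,$$
is the constant of the same name in \cite{CNY}. Throughout, $d=d_1d_2$ and $p=\min(d_1,d_2)\geq2$.

\vskip 2mm
\noindent{\bf Theorem B.} {\em Let $\rho$ be a random state on $\C^{d_1}\otimes\C^{d_2}$ induced by $\C^s$, and fix $\e>0$. For $d$ large enough, each of the following holds with probability at least $1-e^{-\eta\max(s,d)}$, where $\eta>0$ does not depend on $d$ or $s$.
\begin{itemize}
\item[(i)] If $s\geq(4+\e)p^2d$, then $\rho$ is APPT.
\item[(ii)] If $s\leq\big(\frac{64}{9\pi^2}-\e\big)p^2d$, then $\rho$ is not APPT.
\item[(iii)] If $p\to\infty$, $p^2/d\to\tau\in[0,1]$ and $s\leq(4C_\tau-\e)p^2d$, then $\rho$ is not APPT. In particular, the threshold is $4p^2d$ when $1\ll p^2\ll d$.
\item[(iv)] If $p$ is fixed and $c_p=(p+\sqrt{p^2-1})^2$, then $\rho$ is APPT when $s\geq(c_p+\e)d$, and is not APPT when $s\leq(c_p-\e)d$.
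\end{itemize}}
\vskip 2mm

This is Theorem B of \cite{CNY} together with its precise forms, Theorems 4.1 and 4.2 there. The almost sure versions follow by the Borel--Cantelli lemma. The condition $p\to\infty$ in (iii) also appears in \cite[Theorem 4.1]{CNY}, and it is necessary because $c_p<4p^2$.

The proof in \cite{CNY} starts from Hildebrand's matrix inequalities for APPT spectra \cite{H} and then locates the eigenvalues of $W$. The edges are obtained from \eqref{eq:moments}, from Soshnikov's bound on high moments, and from a large deviation estimate for the smallest eigenvalue. The bulk is obtained from the almost sure semicircle law. Fixed $p$ is treated separately, with the edge theorems of the Marchenko--Pastur regime. Later work gave simple sufficient conditions for APPT: a Gershgorin condition \cite{JLNR}, and the condition $\lambda_{\max}/\lambda_{\min}\leq(p+1)/(p-1)$ of Kondra et al.\ \cite{K}, which even implies separability. These shorten the deterministic step, but still need the spectral limit theorems as input, as in \cite{JLN}.

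We avoid those theorems. A violation of APPT can be certified by any suitable orthonormal family, whether or not it consists of eigenvectors, and in the bidiagonal model of $W$ such a family can be written down. Its members are indexed by a polar grid in the unit disc, and the rescaled quadratic form of $W$ approximately reads off the abscissa. This gives $\kappa$ directly. The opposite bound is the triangle inequality. The proof of Theorem B does not use \eqref{eq:moments}. The only substantial result it quotes is Gaussian concentration, which serves only to improve an already summable failure probability.

The ingredients have earlier sources. The bidiagonal model is due to Silverstein \cite{S}, who used it to bound extremal eigenvalues; see \cite{DE} for the complex case. Replacing the entries of such models by constants goes back to Trotter \cite{Tr}, and was done uniformly by Dette and Imhof \cite{DI}. Localized plane waves are standard test vectors for slowly varying band matrices \cite{TC}. In Lemma \ref{lem:Phi}, the upper bound is Tomiyama's \cite{To} and amounts to the APPT case of the ratio condition of \cite{K}. The lower bound is the test with the all-ones vector in \cite{CNY} (see also the head--tail inequalities of \cite{Ta}), proved directly and for arbitrary orthonormal families. The use of concentration for thresholds follows \cite{A,ASY}. What we add is the way these are combined, in Proposition \ref{prop:main} and Theorem \ref{thm:main}.

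We identify scalars with multiples of the identity. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_2$ the Hilbert--Schmidt norm. Constants in $O(\cdot)$ are absolute, and $o(1)$ tends to $0$ as $d\to\infty$, uniformly in all other parameters.

Section \ref{sec:Wishart} contains the random matrix estimates and proves Theorem A. Section \ref{sec:APPT} gives the elementary facts about APPT states that we need. Section \ref{sec:threshold} proves Theorem B.

\section{Centered Wishart matrices}\label{sec:Wishart}

\subsection{Preliminaries and notation}\label{sec:prelim}
Let $G$ be a $d\times s$ Ginibre matrix, that is, a matrix of independent standard complex Gaussian entries, with $\E|G_{ij}|^2=1$. Its law is invariant under multiplication by a unitary matrix on either side. The Wishart matrix of parameters $(d,s)$ is $W=GG^*$.

For a permutation $\alpha$ of $[k]=\{1,\dots,k\}$, let $\#\alpha$ be its number of cycles and $|\alpha|=k-\#\alpha$ its length. With $\gamma=(1\,2\cdots k)$, its genus is defined by $2g(\alpha)=|\alpha|+|\alpha^{-1}\gamma|-k+1$.

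Let $R_m$ be the norm of a standard Gaussian vector in $\C^m$. Then
\begin{equation}\label{eq:chi}
\P\big(|R_m-\sqrt m|>t\big)\leq2e^{-t^2}\qquad(t>0).
\end{equation}
Indeed, $\E e^{\theta R_m^2}=(1-\theta)^{-m}$ for $\theta<1$. Take $\theta=1-y^{-2}$. Markov's inequality bounds $\P(R_m\geq y\sqrt m)$ for $y>1$, and $\P(R_m\leq y\sqrt m)$ for $0<y<1$, by $e^{-m(y^2-1-2\log y)}\leq e^{-m(y-1)^2}$.

\subsection{The moment formula}
Centering removes the self-pairings from Wick's formula. This is the usual rule for Wick products \cite[Chapter 3]{J}, and it gives \eqref{eq:moments} at once.

\begin{proof}[Proof of \eqref{eq:moments}]
Let $\xi_t,\zeta_t$ be entries of $G$, possibly repeated. Wick's formula states that $\E\prod_t\xi_t\bar\zeta_t=\sum_\alpha\prod_t\E\xi_{\alpha(t)}\bar\zeta_t$, where $\alpha$ runs over all permutations of the indices. It implies
$$\E\prod_{t=1}^k\big(\xi_t\bar\zeta_t-\E\xi_t\bar\zeta_t\big)=\sum_{\alpha\in\mathcal S_k^o}\prod_{t=1}^k\E\xi_{\alpha(t)}\bar\zeta_t,$$
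because, on expanding the left side, the term of $\alpha$ occurs once for each subset $K$ of its fixed points, with sign $(-1)^{|K|}$. Apply this to
$$\tr(W-s)^k=\sum_{i:[k]\to[d]}\ \sum_{j:[k]\to[s]}\ \prod_{t=1}^k\Big(G_{i(t),j(t)}\overline{G_{i(\gamma(t)),j(t)}}-\delta_{i(t),i(\gamma(t))}\Big).$$
The term of $\alpha$ equals $1$ if $i\circ\alpha=i\circ\gamma$ and $j\circ\alpha=j$, and vanishes otherwise. The number of such pairs $(i,j)$ is $d^{\#(\alpha^{-1}\gamma)}s^{\#\alpha}=d^{|\alpha|+1-2g(\alpha)}s^{k-|\alpha|}$. Dividing by $d(ds)^{k/2}$ gives \eqref{eq:moments}.
\end{proof}

\subsection{Plane waves and extremal eigenvalues}
For $s\geq d$ we write
\begin{equation}\label{eq:X}
W=2\sqrt{sd}\,(r+X),\qquad r=\frac{s+d}{2\sqrt{sd}},\qquad X=\frac{W-s-d}{2\sqrt{sd}}.
\end{equation}
We also put
$$n=\lfloor\sqrt d\rfloor,\qquad\mathcal G=\Big\{0,\frac1n,\dots,\frac{n-1}n\Big\}^2,\qquad f(x,y)=\sqrt{1-x}\,\cos2\pi y.$$

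\begin{proposition}\label{prop:main}
Let $s\geq d$. On an event $\Omega$ of probability at least $1-4de^{-\sqrt d}$:
\begin{itemize}
\item[(i)] $\|X\|\leq1+O(d^{-1/4})$;
\item[(ii)] there are orthonormal vectors $v_{x,y}\in\C^d$, $(x,y)\in\mathcal G$, such that
$$\big|\langle v_{x,y},Xv_{x,y}\rangle-f(x,y)\big|\leq2x\sqrt{d/s}+O(d^{-1/4}).$$
\end{itemize}
\end{proposition}

\begin{proof}
We first make $G$ bidiagonal. Multiply it on the right by a unitary matrix, depending only on the first row, that turns this row into $(a,0,\dots,0)$ with $a\geq0$. The other rows still form a Ginibre matrix. Multiply that matrix on the left by a unitary matrix, depending only on its first column, that turns this column into $(b,0,\dots,0)^T$ with $b\geq0$. Then $a$ and $b$ are distributed as $R_s$ and $R_{d-1}$, and the lower right $(d-1)\times(s-1)$ block is again Ginibre. Repeat the procedure on this block. The later steps mix only columns after the first and rows after the second, so they leave the first row and column unchanged.

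Index the coordinates by $0,\dots,d-1$. We have shown that $W$ is unitarily equivalent to $BB^*$, where the only nonzero entries of the $d\times d$ matrix $B$ are $B_{k,k}$, distributed as $R_{s-k}$, and $B_{k,k-1}$, distributed as $R_{d-k}$. Let $N=\mathrm{diag}(0,1,\dots,d-1)$, let $S$ be the shift $Se_k=e_{k+1}$ with $Se_{d-1}=0$, and put
$$B_0=\sqrt{s-N}+\sqrt{d-N}\,S.$$
Let $\Omega$ be the event that all entries of $B-B_0$ have modulus at most $d^{1/4}$. By \eqref{eq:chi}, it has the stated probability. On $\Omega$ we have $\|B-B_0\|\leq2d^{1/4}$. As $\|B_0\|\leq2\sqrt s$, it follows that $\|BB^*-B_0B_0^*\|=O(d^{-1/4}\sqrt{sd})$. It therefore suffices to prove (i) and (ii) with the deterministic matrix $B_0B_0^*$ in place of $W$.

(i) Let $v$ be a unit vector and $u=\langle v,Nv\rangle\in[0,d-1]$. The two terms of $B_0v$ are best compared after passing to the adjoint: $B_0^*v$ is the sum of $\sqrt{s-N}\,v$, of norm $\sqrt{s-u}$, and $S^*\sqrt{d-N}\,v$, of norm at most $\sqrt{d-u}$. Hence
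$$\sqrt s+\sqrt d\geq\|B_0^*v\|\geq\sqrt{s-u}-\sqrt{d-u}=\frac{s-d}{\sqrt{s-u}+\sqrt{d-u}}\geq\sqrt s-\sqrt d.$$
Squaring gives $\|B_0B_0^*-s-d\|\leq2\sqrt{sd}$.

(ii) For $(x,y)\in\mathcal G$, put $u=xn^2$, $\omega=e^{2\pi\mathrm iy}$ and
$$v=v_{x,y}=\frac1{\sqrt n}\sum_{k=u}^{u+n-1}\omega^ke_k.$$
These vectors form the Fourier bases of $n$ disjoint blocks of coordinates, so they are orthonormal. On the support of $v$, the numbers $\sqrt{s-k}$ and $\sqrt{d-k}$ are within $\sqrt n$ of $\sqrt{s-u}$ and $\sqrt{d-u}$. Also, $S^*v-\omega v$ has at most two nonzero coordinates, each of modulus $1/\sqrt n$. Thus
$$\big\|B_0^*v-\big(\sqrt{s-u}+\omega\sqrt{d-u}\big)v\big\|\leq2\sqrt n+\sqrt{2d/n}=O(d^{1/4}).$$
Consequently $\|B_0^*v\|^2=|\sqrt{s-u}+\omega\sqrt{d-u}|^2+O(d^{1/4}\sqrt s)$, that is,
$$\frac{\|B_0^*v\|^2-s-d}{2\sqrt{sd}}=-\frac u{\sqrt{sd}}+\sqrt{1-\frac us}\,\sqrt{1-\frac ud}\,\cos2\pi y+O(d^{-1/4}).$$
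Since $u\leq xd$, both $u/\sqrt{sd}$ and $1-\sqrt{1-u/s}$ lie between $0$ and $x\sqrt{d/s}$. Since $u/d=x+O(d^{-1/2})$, we have $\sqrt{1-u/d}=\sqrt{1-x}+O(d^{-1/4})$. This proves (ii).
\end{proof}

\begin{proof}[End of the proof of Theorem A]
Use (i), and use (ii) at the points $(0,0)$ and $(0,\lfloor n/2\rfloor/n)$. On $\Omega$, the extremal eigenvalues of $Z_d=2X+\sqrt{d/s}$ are then $\pm2+\sqrt{d/s}+O(d^{-1/4})$. Since $\sum_d de^{-\sqrt d}<\infty$, the Borel--Cantelli lemma applies.
\end{proof}

\section{Quantum states and the APPT property}\label{sec:APPT}

A state on $\C^d$ is a positive semidefinite matrix of trace one. The matrix $G/\|G\|_2$ is a uniform unit vector of $\C^d\otimes\C^s$, so the random induced state can be realized as $\rho=W/\tr W$.

The two partial transposes of a matrix on $\C^{d_1}\otimes\C^{d_2}$ are transposes of each other and have the same spectrum. We may thus assume that $d_1=p$ and transpose the first factor: for a $p\times p$ block matrix $Y=(Y_{ij})$, we set $Y^\Gamma=(Y_{ji})$. A state $\rho$ is APPT if $(U\rho U^*)^\Gamma\geq0$ for every unitary $U$. For Hermitian $X$ define
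$$\Phi(X)=-\min_{U,\psi}\,\langle\psi,(UXU^*)^\Gamma\psi\rangle,$$
where $U$ runs over unitary matrices and $\psi$ over unit vectors. Conjugation and partial transposition fix the identity. So, in the notation \eqref{eq:X},
\begin{equation}\label{eq:criterion}
\rho\text{ is APPT}\iff\Phi(X)\leq r.
\end{equation}
Both operations also preserve $\|\cdot\|_2$, whence $|\Phi(X)-\Phi(X')|\leq\|X-X'\|_2$.

\begin{lemma}\label{lem:Phi}
Let $2\leq q\leq p$, and let $(v_z)_{z\in I\sqcup J}$ be orthonormal vectors in $\C^d$, with $|I|=q(q-1)/2$ and $|J|=q(q+1)/2$. For every Hermitian $X$,
$$\frac1q\Big(\sum_{z\in I}\langle v_z,Xv_z\rangle-\sum_{z\in J}\langle v_z,Xv_z\rangle\Big)\leq\Phi(X)\leq p\|X\|.$$
\end{lemma}

\begin{proof}
Split $Y^\Gamma$ into $p$ matrices by sorting its blocks according to $j-i$ modulo $p$. Each of them has one block of $Y$ in every block row and column, so its norm is at most $\|Y\|$. Thus $\|Y^\Gamma\|\leq p\|Y\|$, which gives the upper bound.

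For the lower bound take $\psi=q^{-1/2}\sum_{i=0}^{q-1}e_i\otimes e_i$. Then $\langle\psi,Y^\Gamma\psi\rangle=\tr(YF)/q$, where $F$ exchanges the factors of $\C^q\otimes\C^q$ and vanishes on the orthogonal complement. The eigenspaces of $F$ for $-1$ and $1$ have dimensions $|I|$ and $|J|$. Choose $U$ sending $(v_z)_{z\in I}$ to a basis of the first and $(v_z)_{z\in J}$ to a basis of the second, and take $Y=UXU^*$.
\end{proof}

The next observation disposes of small environments.

\begin{lemma}\label{lem:small}
If $s<d$, then almost surely $\rho$ is not APPT.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector in $\ker W$. If $W\neq0$ is scalar on $v^\perp$, then $s=d-1\geq3$ and $G^*G$ is scalar, so the columns of $G$ are orthogonal. This has probability zero. Almost surely, then, there are orthonormal $w,w'\in v^\perp$ with $\langle w,Ww'\rangle\neq0$. Let $U$ send $v,w,w'$ to $e_0\otimes e_0$, $e_1\otimes e_0$, $e_0\otimes e_1$. The matrix $(UWU^*)^\Gamma$ has a zero entry at $(00,00)$ and a nonzero entry at $(00,11)$, so it is not positive semidefinite.
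\end{proof}

\section{The threshold for APPT}\label{sec:threshold}

All parts of Theorem B follow from one comparison of $r$ with $p$.

\begin{theorem}\label{thm:main}
For every $\e\in(0,1)$ there is $d_0$ such that, whenever $s\geq d\geq d_0$, the following hold with probability at least $1-e^{-\e^2s/625}$, where $r=(s+d)/(2\sqrt{sd})$.
\begin{itemize}
\item[(i)] If $r\geq(1+\e)p$, then $\rho$ is APPT.
\item[(ii)] If $r\leq(1-\e)p\,\kappa(p^2/d)$, then $\rho$ is not APPT.
\end{itemize}
\end{theorem}

\begin{proof}
We show that on the event $\Omega$ of Proposition \ref{prop:main}, for $d$ large,
\begin{equation}\label{eq:margin}
\Phi(X)\leq(1-\e/3)r\ \text{ in case (i)},\qquad\Phi(X)\geq(1+\e/3)r\ \text{ in case (ii)}.
\end{equation}
Case (i) is immediate from $\Phi(X)\leq p\|X\|\leq p(1+o(1))$.

For case (ii), let $2\leq q\leq p$ and write $\kappa_q=\kappa(q^2/d)\geq\kappa(1)>0$. List the points of $\mathcal G$ in decreasing order of $f$. Let $I$ consist of the first $q(q-1)/2$ points and $J$ of the last $q(q+1)/2$. These sets are disjoint because $q\leq p\leq n$.

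The mean of $f$ over $I$ is $\kappa_q+o(1)$. To see this, let $f_n$ be the step function on $[0,1)^2$ that equals $f(z)$ on $z+[0,1/n)^2$ for each $z\in\mathcal G$. The mean in question is the largest average of $f_n$ over a set of area $|I|/n^2$. By polar coordinates, $f$ is distributed on $[0,1)^2$ as the abscissa of a uniform point of the unit disc. Its own largest average over such a set is therefore $\kappa(2|I|/n^2)$. Now $\sup|f_n-f|=o(1)$ and $2|I|/n^2=q^2/d+o(1)$, and $\kappa$ is uniformly continuous. This proves the claim. In the same way, the mean of $-f$ over $J$ is $\kappa_q+o(1)$.

Since $x\leq1-f^2\leq2(1\mp f)$, Proposition \ref{prop:main}(ii) gives
$$\pm\langle v_z,Xv_z\rangle\geq\pm f(z)-4\big(1\mp f(z)\big)\sqrt{d/s}-o(1)\qquad(z\in\mathcal G).$$
Sum this over $I$ with the upper signs and over $J$ with the lower signs. As $|I|+|J|=q^2$, Lemma \ref{lem:Phi} yields
$$\Phi(X)\geq q\Big(\kappa_q-4(1-\kappa_q)\sqrt{d/s}-o(1)\Big).$$
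The middle term is $o(1)$ if $s\geq d^{3/2}$. It is also $o(1)$ if $q\leq d^{1/3}$, since then $\kappa_q=1-o(1)$. So if $s\geq d^{3/2}$ or $p\leq d^{1/3}$, we take $q=p$ and get $\Phi(X)\geq(1-o(1))r/(1-\e)$. Otherwise we take $q=\lfloor d^{1/3}\rfloor$ and get $\Phi(X)\geq(1-o(1))d^{1/3}$, whereas $r\leq\sqrt{s/d}\leq d^{1/4}$. This proves \eqref{eq:margin}. By \eqref{eq:criterion}, both conclusions hold with probability at least $1-4de^{-\sqrt d}$.

It remains to improve the probability. We use Gaussian concentration \cite{B}: if a Borel subset of $\C^m$ has standard complex Gaussian measure at least $1/2$, then its open Euclidean $t$-neighborhood has measure at least $1-e^{-t^2}$. Apply this to $\Omega$, viewed as a set of $d\times s$ matrices, with $t=\e\sqrt s/25$. Suppose that $G\in\Omega$ and $\|G'-G\|_2<t$, and define $W'$ and $X'$ from $G'$. Proposition \ref{prop:main}(i) gives $\|G\|\leq3\sqrt s$ for $d$ large, so
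$$\|W'-W\|_2\leq6t\sqrt s+t^2\leq\e s/4,\qquad|\Phi(X')-\Phi(X)|\leq\|X'-X\|_2\leq\e r/4.$$
By \eqref{eq:criterion} and \eqref{eq:margin}, the conclusions hold on the whole $t$-neighborhood of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:small} we may assume $s\geq d$. Then
$$\tfrac12\sqrt{s/d}\leq r\leq\tfrac12\sqrt{s/d}+\tfrac12.$$
In each case we check a hypothesis of Theorem \ref{thm:main}, with a new value of $\e$.

In (i) we have $r\geq p\sqrt{1+\e/4}$.

If $s\leq cp^2d$, then $r/p\leq\sqrt c/2+1/(2p)$. This gives (iii), where $\sqrt c/2<\kappa(\tau)$, $1/p\to0$ and $\kappa(p^2/d)\to\kappa(\tau)$. In (ii) we have $\sqrt c/2<\kappa(1)\leq\kappa(p^2/d)$, which suffices when $p>d^{1/3}$. When $p\leq d^{1/3}$, we use instead $r/p\leq\kappa(1)+1/4<3/4$ and $\kappa(p^2/d)=1-o(1)$.

In (iv), $\kappa(p^2/d)\to1$, while $r$ is a strictly increasing function of $s/d\geq1$ that equals $p$ at $s/d=c_p$.
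\end{proof}

\end{document}
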